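\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,a4wide}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{nrem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\one}{\mathbf 1}
\newcommand{\cV}{\mathcal V}
\newcommand{\cX}{\mathcal X}
\newcommand{\cN}{\mathcal N}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cD}{\mathcal D}

\begin{document}
\title{Invariant densities of random interval systems with summable critical orbits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kalle and Maggioni expressed invariant densities of random piecewise linear interval systems as series along critical orbits. We prove that series of this kind give all invariant densities as soon as they converge absolutely in $L^1$ along the one-sided critical orbits. No expansion is assumed, and a version of the result allows uncountably many maps and infinitely many branches. For random $\beta$-transformations and random tent maps this covers the whole range of positive Lyapunov exponents. For general systems we show that no such series can cover that range. For finite systems we give a second formula, which produces every ergodic density with a positive exponent.
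\end{abstract}
\maketitle

\section{Introduction}
Absolutely continuous invariant measures of interval maps are usually found as fixed points of the Perron--Frobenius operator. When the map is drawn at random at each step, Pelikan \cite{Pe} and Inoue \cite{In} obtained such fixed points if the expected inverse slope is less than one, in which case the system is called expanding on average. Morita \cite{Mo} and Buzzi \cite{Bu} worked with the expected logarithm of the smallest slope instead, and Ara\'ujo and Solano \cite{AS} treated non-uniformly expanding systems. These existence results do not say what the density is.

\vskip .2cm
For piecewise linear maps one can hope for more. Parry \cite{Pa} wrote the density of the $\beta$-transformation as a series along the orbit of $1$. Kopf \cite{Ko} and G\'ora \cite{Go} extended this to general piecewise linear expanding maps, where several such series are combined with coefficients that solve a finite linear system. Formulas for the random $\beta$-transformation were found by Kempton \cite{Ke} and Suzuki \cite{Su1}.

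\vskip .2cm
The work closest to ours is that of Kalle and Maggioni \cite{KM}. They consider countably many maps with a common finite set of critical points (A1) that are expanding on average (A2) and satisfy three further conditions (A3)--(A5). They define a matrix $M$, and \cite[Theorem 4.1]{KM} attaches a non-zero invariant function to each non-zero vector in its null space. By \cite[Theorem 5.3]{KM} all invariant functions arise in this way, provided that every single map is expanding. This restriction reappears in the applications in \cite{DKM}. Kalle and Maggioni also express the belief that (A5) can be dropped from both theorems. More recently Suzuki \cite{Su2} proved a Parry formula for possibly uncountable families of $\beta$-transformations with $\E[1/\beta]<1$.

\vskip .2cm
Our main result, Theorem~\ref{t:main}, replaces all these assumptions by one summability condition. Under (A1) the condition says that
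\begin{equation}\label{q:intro}
\sum_{t\ge1}\E\bigg[\frac{T^t_\omega(c)}{|(T_\omega^t)'(c)|}\bigg]<\infty\qquad\text{for each one-sided critical point }c,
\end{equation}
where $T^t_\omega$ is the random composition of $t$ maps. This is just absolute convergence in $L^1$ of the series $\sum_t\E[\one_{(0,T^t_\omega c)}/(T^t_\omega)'(c)]$. We prove that invariant densities then exist, that they span a space of finite dimension, and that an explicit formula gives all of them. The densities may be unbounded, and the general form of the theorem does not need (A1).

As a consequence, Theorem~\ref{t:matrix} shows that under (A1) and (A2) alone the procedure of \cite{KM} gives exactly the invariant functions, once the rows of $M$ are suitably normalised. Without this normalisation (A5) cannot be dropped. Theorem~\ref{t:beta} extends Suzuki's formula, and the formula for tent maps from \cite{KM}, to the optimal range $\E\log\beta>0$.

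It is natural to ask whether series along critical orbits describe every system with a positive Lyapunov exponent. They do not: we exhibit three maps for which the invariant density is unbounded on every interval. Theorem~\ref{t:tower} gives a substitute for arbitrary finite systems. It again involves a finite matrix, but it is less economical, since it sums over paths of intervals and not over orbits of points.

\vskip .2cm
Some of the ideas we use have a history. Differentiating a transfer operator and separating off the boundary terms underlies the kneading operators of Baladi and Ruelle \cite{BR}; see also \cite{Gou}. Summability along critical orbits is a familiar criterion for the existence of invariant densities of deterministic smooth maps \cite{NS,ALV}. Theorem~\ref{t:tower} adapts the Markov extension of Hofbauer \cite{Ho} and the lifting theorem of Keller \cite{Kel} to random systems; compare \cite{BK}. Our proofs do not rely on results from these papers.

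\vskip .2cm
Section~\ref{s:pre} describes the systems and the summability condition, and Section~\ref{s:hom} sets up the linear system. The main theorem is stated in Section~\ref{s:main} and its proof is finished in Section~\ref{s:all}, where we show that no invariant function is missed. Section~\ref{s:matrix} returns to the matrix $M$ and Section~\ref{s:ex} contains the examples. The last section deals with general positive exponents.

\section{Preliminaries}\label{s:pre}
Let $(\Omega,\PP)$ be a probability space and let $\{T_j\}_{j\in\Omega}$ be maps of $[0,1]$. We assume that for each $j$ there are finitely or countably many disjoint open intervals $I_{i,j}$ of total length $1$, such that
\[
T_j(x)=k_{i,j}x+d_{i,j}\quad\text{on }I_{i,j},\qquad k_{i,j}\ne0,
\]
and that the intervals and coefficients depend measurably on $j$. We call $b=(i,j)$ a \emph{branch}, and write $I_b=(l_b,r_b)$, $k_b$ and $T_b$ for its interval, its slope and its affine map. The points $l_b,r_b$ are \emph{critical points} of $T_j$. Let $\kappa$ be the measure on branches given by the product of counting measure and $\PP$.

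The \emph{random system} $T$ draws $\omega_1,\omega_2,\dots$ independently with law $\PP$. We put $T^t_\omega=T_{\omega_t}\circ\dots\circ T_{\omega_1}$, often omit $\omega$, and write $\E$ for the expectation. With $\lambda$ denoting Lebesgue measure, the Perron--Frobenius operator of $T$ on $L^1(\lambda)$ is
\[
Pf=\int P_bf\,d\kappa(b),\qquad P_bf=\frac1{|k_b|}(f\one_{I_b})\circ T_b^{-1}.
\]
It is a positive contraction that preserves integrals. A function $h\in L^1(\lambda)$ is \emph{invariant} if $Ph=h$. The absolutely continuous invariant probability measures of $T$ are those with an invariant density. We recall two conditions from \cite{KM}, which are assumed only where we say so.

\vskip .2cm
\noindent{\bf (A1)} There are points $0=z_0<\dots<z_N=1$ with $I_{i,j}=(z_{i-1},z_i)$ for all $1\le i\le N$ and $j\in\Omega$.

\vskip .2cm
\noindent{\bf (A2)} For each $1\le i\le N$ we have $\int|k_{i,j}|^{-1}d\PP(j)<1$.

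\vskip .2cm
Let $X$ be the set of \emph{one-sided points} $x^+$ ($0\le x<1$) and $x^-$ ($0<x\le1$). For $y=x^\pm$ we write $\bar y=x$, and $f(y)$ for the corresponding one-sided limit of a function $f$. We say that $x^+$ belongs to the branch $b$ if $l_b\le x<r_b$, and that $x^-$ does if $l_b<x\le r_b$. If $y$ belongs to a branch $b$ of $T_j$, we set $T_j'(y)=k_b$ and let $T_jy$ be the one-sided point at $T_b\bar y$, on the same side if $k_b>0$ and on the opposite side if $k_b<0$. If $y$ belongs to no branch of $T_j$, which requires infinitely many branches, the orbit stops and all later terms in sums along it are $0$.

An \emph{end} $e$ is a branch $b$ together with a point $c_e\in\{l_b^+,r_b^-\}$. We put $k_e=k_b$ and $v_e=T_bc_e$, and set $\varepsilon_e=-1$ for a left end and $\varepsilon_e=1$ for a right end. We use $\kappa$ also for the induced measure on ends. Given $s\in[0,1]$, and with $0^0=1$, define
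\[
w_t(y)=\E\bigg[\frac{(\overline{T^ty})^s}{|(T^t)'(y)|}\bigg],\qquad W(y)=\sum_{t\ge0}w_t(y).
\]
Our only assumption is the following.

\vskip .2cm
\noindent{\bf (S)} There is an $s\in[0,1]$ such that
\[
\int\frac{W(v_e)}{|k_e|\,\bar c_e^{\,s}}\,d\kappa(e)<\infty .
\]
If $s>0$, this is understood to require that $v_e=0^+$ for almost all ends with $c_e=0^+$. In that case these ends are left out, the point $0^+$ is removed from $X$, and the Dirac measure $\delta_{0^+}$ is read as $0$.

\begin{lem}\label{l:S}
\emph{(i)} If $\int|k_b|^{-1}d\kappa<\infty$ and $\sup_{y\in X}\E|(T^n)'(y)|^{-1}<1$ for some $n$, then (S) holds with $s=0$. This applies in particular under (A1) and (A2).

\emph{(ii)} Under (A1), condition (S) is equivalent to \eqref{q:intro} for the $2N$ points $c=z_0^+,z_1^-,z_1^+,\dots,z_N^-$.
\end{lem}

\begin{proof}
(i) For $s=0$ the sequence $\sup_yw_t(y)$ is finite and submultiplicative, so $W$ is bounded.

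(ii) Under (A1) the integral in (S) is the sum over $c$ of $\bar c^{-s}\sum_{t\ge1}w_t(c)$. Since $x\le x^s$, condition (S) implies \eqref{q:intro}. Conversely, assume \eqref{q:intro} and define $w_t$ with $s=1$. If $T_j0^+=0^+$ almost surely, then (S) holds with $s=1$. Otherwise Fatou's Lemma shows that $w_1$ is bounded away from $0$ near $0$. Hence $w_0+w_1\ge\eta$ on $X$ for some $\eta>0$, and
$\eta\,\E|(T^t)'(c)|^{-1}\le w_t(c)+w_{t+1}(c)$.
So (S) holds with $s=0$.
\end{proof}

Part (i) also covers the systems of \cite{Su2}, and random combinations of the L\"uroth and alternating L\"uroth maps with all their branches. In Sections~\ref{s:hom}--\ref{s:all} we assume (S) and fix $s$.

\section{A homogeneous system along the critical orbits}\label{s:hom}
We describe functions by their jumps. Let $\cV$ be the space of functions
\[
f=\int\one_{(0,y)}\,d\nu(y),
\]
where $\nu$ is a real Radon measure on $(0,1]$ with $\|\nu\|:=\int y^sd|\nu|(y)<\infty$. Then $f(x^+)=\nu((x,1])$ and $f(x^-)=\nu([x,1])$, so $\nu=\nu_f$ is determined by $f$. Both $\|f\|_1$ and
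\[
\|f\|_*:=\sup_{y\in X}\bar y^s|f(y)|
\]
are at most $\|\nu_f\|$. For $s=0$ the space $\cV$ consists of the functions of bounded variation.

Call a measurable function $\gamma$ on the ends \emph{admissible} if $\|\gamma\|_*:=\sup_e\bar c_e^{\,s}|\gamma(e)|<\infty$. Each $f\in\cV$ gives an admissible function $\Gamma f(e)=f(c_e)$. Define measures on $(0,1]$ by
\[
Q\nu=\int\frac1{k_b}(T_b)_*(\nu|_{I_b})\,d\kappa(b),\qquad
B\gamma=\int\frac{\varepsilon_e\gamma(e)}{k_e}\,\delta_{\bar v_e}\,d\kappa(e),
\]
where mass at $0$ is dropped. To dominate them, let $U$ be the operator on positive measures on $X$ given by $U\delta_y=\E[\delta_{Ty}/|T'(y)|]$, and set
\[
\Lambda_0=\int\frac{\delta_{v_e}}{|k_e|\,\bar c_e^{\,s}}\,d\kappa(e),\qquad\Lambda_t=U^t\Lambda_0,\qquad\Lambda=\sum_{t\ge0}\Lambda_t .
\]
Condition (S) says precisely that $\int\bar y^sd\Lambda(y)<\infty$. For a measure $\rho$ on $X$, let $\bar\rho$ be its image under $y\mapsto\bar y$, restricted to $(0,1]$. The definitions give
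\begin{equation}\label{q:dom}
|B\gamma|\le\|\gamma\|_*\bar\Lambda_0,\qquad\text{and}\qquad|\nu|\le\bar\rho\ \Longrightarrow\ |Q\nu|\le\overline{U\rho}.
\end{equation}
We work in the sets
\[
\cX_a=\{f\in\cV:|\nu_f|\le a\bar\Lambda\},\qquad\cX=\bigcup_{a>0}\cX_a .
\]

\begin{lem}\label{l:id}
If $f\in\cX$ or $f=1$, then $Pf\in\cX$ and $\nu_{Pf}=Q\nu_f+B\Gamma f$.
\end{lem}

\begin{proof}
For a branch $b$ with $I_b=(l,r)$ we have almost everywhere
\[
f\one_{I_b}=\int_{I_b}\one_{(l,y)}\,d\nu_f(y)+f(r^-)\one_{(l,r)}.
\]
For either sign of the slope, $P_b\one_{(l,y)}=k_b^{-1}(\one_{(0,T_by)}-\one_{(0,T_bl)})$ when $l<y\le r$. Since $\nu_f(I_b)+f(r^-)=f(l^+)$, we get
\[
P_bf=\frac1{k_b}\bigg(\int_{I_b}\one_{(0,T_by)}\,d\nu_f(y)+f(r^-)\one_{(0,T_br)}-f(l^+)\one_{(0,T_bl)}\bigg).
\]
If $s>0$ and $l=0$, then $T_bl=0$ and the last term is absent. Now integrate over $b$. By \eqref{q:dom} and (S) the integrals converge absolutely in $L^1(\lambda)$, and the resulting measure is dominated by a multiple of $\bar\Lambda$. For $f=1$, note that $\nu_f=\delta_1$ and $Q\delta_1=0$.
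\end{proof}

\begin{lem}\label{l:compact}
Each $\cX_a$ is a convex compact subset of $L^1(\lambda)$.
\end{lem}

\begin{proof}
Convexity is clear. Let $f_n\in\cX_a$ and write $\nu_{f_n}=\psi_n\bar\Lambda$ with $|\psi_n|\le a$. A subsequence of $(\psi_n)$ converges weak$^*$ in $L^\infty(\bar\Lambda)$. As $\bar\Lambda((x,1])<\infty$ for $x>0$, the corresponding $f_n$ converge pointwise to an element of $\cX_a$. They are dominated by the integrable function $x\mapsto a\bar\Lambda((x,1])$.
\end{proof}

The next estimate takes the place of a Lasota--Yorke inequality.

\begin{lem}\label{l:LY}
There is an $A\ge1$ such that $\|f\|_*\le\frac12(A\|f\|_1+a)$ for all $a>0$ and $f\in\cX_a$.
\end{lem}

\begin{proof}
The measure $y^sd\bar\Lambda(y)$ is finite. So after removing finitely many points, including its large atoms, we can split $(0,1)$ into finitely many open intervals $J$ of measure at most $\frac14$ each. Let $x\in J$ and let $x'$ lie in the right half of $J$. Every point between $x$ and $x'$ is at least $x/2$. Thus the right-continuous version of $f$ satisfies
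\[
x^s|f(x)-f(x')|\le2^s\frac a4\le\frac a2.
\]
Averaging over $x'$ gives $x^s|f(x)|\le2\|f\|_1/|J|+a/2$. This bound passes to one-sided limits, so we can take $A=4/\min|J|$.
\end{proof}

For admissible $\gamma$ put $\nu_\gamma=\sum_{t\ge0}Q^tB\gamma$. By \eqref{q:dom} this series converges and defines a function $h_\gamma\in\cX_{\|\gamma\|_*}$. To write it out, let $\theta_\omega(x,t)=1/(T_\omega^t)'(x)$ if $T_\omega^{u-1}x$ lies in one of the open branch intervals of $T_{\omega_u}$ for each $1\le u\le t$, and let $\theta_\omega(x,t)=0$ otherwise. In particular $\theta_\omega(x,0)=1$. Then
\begin{equation}\label{q:h}
h_\gamma=\int\frac{\varepsilon_e\gamma(e)}{k_e}\,L_{\bar v_e}\,d\kappa(e),\qquad
L_x=\sum_{t\ge0}\E\big[\theta_\omega(x,t)\,\one_{(0,T^t_\omega x)}\big].
\end{equation}
Let $\cN$ be the space of admissible solutions of the homogeneous system
\begin{equation}\label{q:sys}
\gamma(e)=h_\gamma(c_e)\qquad\text{for all ends }e.
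\end{equation}
A solution depends on $e$ only through $c_e$. Under (A1) it is therefore a vector indexed by at most $2N$ one-sided critical points, and \eqref{q:h} and \eqref{q:sys} become
\[
h_\gamma=\sum_c\gamma_cH_c,\qquad\gamma_{c'}=\sum_cH_c(c')\gamma_c,\qquad\text{where }H_{z^{\mp}}=\pm\,\E\bigg[\frac{L_{\overline{Tz^\mp}}}{T'(z^\mp)}\bigg].
\]

\section{Invariant densities under the summability condition}\label{s:main}

\begin{thm}\label{t:main}
Let $T$ be a random piecewise linear system satisfying (S). Then $T$ has an invariant density, the space $\cN$ has finite dimension, and the map $\gamma\mapsto h_\gamma$ from \eqref{q:h} is a linear isomorphism from $\cN$ onto the space of all invariant functions in $L^1(\lambda)$. In particular, under (A1) this conclusion holds whenever \eqref{q:intro} does.
\end{thm}

In this section we prove the theorem with $\cX$ in place of $L^1(\lambda)$.

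\begin{lem}\label{l:bound}
For all $n\ge1$ we have $P^n1\in\cX_A$ and $\|P^n1\|_*\le A$.
\end{lem}

\begin{proof}
Put $f_n=P^n1$, so that $\|f_0\|_*=1\le A$. Lemma~\ref{l:id} gives
\[
\nu_{f_n}=\sum_{t=0}^{n-1}Q^tB\Gamma f_{n-1-t}.
\]
If $\|f_u\|_*\le A$ for all $u<n$, then $f_n\in\cX_A$ by \eqref{q:dom}. Since $\|f_n\|_1=1$, Lemma~\ref{l:LY} yields $\|f_n\|_*\le A$.
\end{proof}

\begin{prop}\label{p:X}
The space $\mathcal H$ of invariant functions in $\cX$ contains a density and has finite dimension. The map $\gamma\mapsto h_\gamma$ is an isomorphism from $\cN$ onto $\mathcal H$, with inverse $\Gamma$.
\end{prop}

\begin{proof}
By Lemmas~\ref{l:bound} and \ref{l:compact} the averages $\frac1n\sum_{t=1}^nP^t1$ have an $L^1$-limit point in $\cX_A$. It is an invariant density.

If $\gamma\in\cN$, then $\Gamma h_\gamma=\gamma$, and Lemma~\ref{l:id} gives $\nu_{Ph_\gamma}=Q\nu_\gamma+B\gamma=\nu_\gamma$. So $h_\gamma\in\mathcal H$. Conversely, let $h\in\mathcal H$ and $\gamma=\Gamma h$. By Lemma~\ref{l:id} the measure $\nu=\nu_h-\nu_\gamma$ satisfies $Q\nu=\nu$. As $|\nu|\le a\bar\Lambda$ for some $a$, we obtain from \eqref{q:dom} that
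\[
\|\nu\|=\|Q^n\nu\|\le a\sum_{t\ge n}\|\bar\Lambda_t\|\longrightarrow0.
\]
Hence $h=h_\gamma$ and $\gamma\in\cN$.

It follows that $h\in\cX_{\|h\|_*}$ for each $h\in\mathcal H$, and Lemma~\ref{l:LY} then gives $\|h\|_*\le A\|h\|_1$. So the $L^1$-unit ball of $\mathcal H$ lies in the compact set $\cX_A$, and $\dim\mathcal H<\infty$.
\end{proof}

\section{Every invariant function is obtained}\label{s:all}
It remains to prove that every invariant function lies in $\cX$. The difficulty is that (S) only concerns critical orbits. We will deduce from it that the intervals of linearity of $T^n_\omega$ shrink.

Let $\cZ_n(\omega)$ be the collection of \emph{cylinders} of order $n$. These are the non-empty intervals
\[
C=I_{b_1}\cap T_{b_1}^{-1}I_{b_2}\cap\dots\cap(T_{b_{n-1}}\circ\dots\circ T_{b_1})^{-1}I_{b_n},
\]
where $b_t$ is a branch of $T_{\omega_t}$. We set $\cZ_0(\omega)=\{(0,1)\}$. Write $k_C$ for the slope of $T^n_\omega$ on $C$ and $D_C=T_\omega^nC$. For an interval $D=(x_1,x_2)$ let $\partial D=\delta_{x_1^+}+\delta_{x_2^-}$. With all sums running over $C\in\cZ_n(\omega)$, define
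\begin{align*}
g_n&=\E\sum_C\frac{\one_{D_C}}{|k_C|},&\Theta_n&=\E\sum_C\frac{\partial D_C}{|k_C|},&\sigma_n&=\E\sum_C|C|^2,\\
\varphi_n&=\E\sum_C\frac{|C|\,\one_{D_C}}{|k_C|},&\Theta'_n&=\E\sum_C\frac{|C|\,\partial D_C}{|k_C|}.
\end{align*}
The function $g_n$ equals $P^n1$ almost everywhere, and it is lower semicontinuous by Fatou's Lemma. Lemma~\ref{l:bound} therefore gives
\begin{equation}\label{q:g}
\varphi_n(x)\le g_n(x)\le Ax^{-s}\qquad\text{for every }x\in(0,1).
\end{equation}
Both functions vanish at $0$ and $1$.

\begin{lem}\label{l:theta}
For $n\ge1$ we have $\Theta_n\le A\Lambda$ and
\begin{equation}\label{q:sigma}
\sigma_n\le\|\Lambda_{n-1}\|+\sum_{t=0}^{n-2}\int\varphi_{n-1-t}(\bar c_e)\,\frac{w_t(v_e)}{|k_e|}\,d\kappa(e),
\end{equation}
where $\|\Lambda_{n-1}\|=\int\bar y^sd\Lambda_{n-1}(y)$.
\end{lem}

\begin{proof}
First, $\Theta'_1\le\Theta_1=\int|k_e|^{-1}\delta_{v_e}d\kappa\le\Lambda_0$. A cylinder of order $n+1$ inside $C\in\cZ_n(\omega)$ has image $T_b(D_C\cap I_b)$ and slope $k_Ck_b$, for a branch $b$ of $T_{\omega_{n+1}}$. Each one-sided endpoint of $D_C\cap I_b$ is either an endpoint of $D_C$ that belongs to $b$, or an end of $b$ situated in the open interval $D_C$. Since $\omega_{n+1}$ is independent of the earlier choices and the new cylinder is contained in $C$, we find
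\[
\Theta_{n+1}\le U\Theta_n+\int\frac{g_n(\bar c_e)}{|k_e|}\,\delta_{v_e}\,d\kappa(e),\qquad
\Theta'_{n+1}\le U\Theta'_n+\int\frac{\varphi_n(\bar c_e)}{|k_e|}\,\delta_{v_e}\,d\kappa(e).
\]
For $s>0$ the removal of $0^+$ is harmless here, as $0^+$ is never mapped to another point.

By \eqref{q:g} the first inequality gives $\Theta_{n+1}\le U\Theta_n+A\Lambda_0$, and so $\Theta_n\le A\Lambda$. If $D_C=(x_1,x_2)$, then $|C|^2=|C||D_C|/|k_C|\le|C|x_2^s/|k_C|$. Hence $\sigma_n\le\int\bar y^sd\Theta'_n$, and iterating the second inequality proves \eqref{q:sigma}.
\end{proof}

\begin{lem}\label{l:shrink}
We have $\sigma_n\to0$.
\end{lem}

\begin{proof}
We claim that $\varphi_n(\bar c_e)\to0$ for $\kappa$-almost every $e$. For $\eta>0$ let $\varphi_n^\eta(x)$ be the part of $\varphi_n(x)$ that comes from cylinders $C$ for which $x$ has distance at least $\eta$ to both endpoints of $D_C$.

Fix a branch index $i$ and a side, and let $e(j)$ be the corresponding end of $T_j$, when it exists. Suppose that $C\in\cZ_n(\omega)$ contributes to $\varphi_n^\eta(\bar c_{e(\omega_{n+1})})$. The next step then cuts $C$ into two parts of lengths $\ell_1,\ell_2\ge\eta/|k_C|$, and each cylinder $C'\subseteq C$ of order $n+1$ lies in one of them. Therefore
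\[
|C|^2-\sum_{C'\subseteq C}|C'|^2\ge2\ell_1\ell_2\ge\frac{\eta|C|}{|k_C|}.
\]
For all other $C$ the left-hand side is non-negative. By independence,
\[
\eta\int\varphi^\eta_n(\bar c_{e(j)})\,d\PP(j)\le\sigma_n-\sigma_{n+1}.
\]
The right-hand side is summable in $n$. Thus for almost every $e$ we have $\varphi_n^\eta(\bar c_e)\to0$ for all rational $\eta>0$.

Now let $0<\eta<x<1$. Any $C$ that contributes to $\varphi_n(x)-\varphi_n^\eta(x)$ has an endpoint of $D_C$ within distance $\eta$ of $x$, and this endpoint differs from $x$. By Lemma~\ref{l:theta},
\[
\varphi_n(x)-\varphi^\eta_n(x)\le A\,\Lambda\big(\{y:0<|\bar y-x|<\eta\}\big).
\]
This bound does not depend on $n$ and tends to $0$ with $\eta$, because $\Lambda$ is finite near $x$. The claim follows.

By \eqref{q:g} the integrand in \eqref{q:sigma} is at most $A\,\bar c_e^{-s}w_t(v_e)/|k_e|$, which is summable in $t$ and integrable in $e$ by (S). Dominated convergence, together with $\|\Lambda_{n-1}\|\to0$, gives $\sigma_n\to0$.
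\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
Let $h\in L^1(\lambda)$ be invariant and let $f$ be a Lipschitz function. Let $x_C$ be the midpoint of $C$ and set
\[
F_n=\E\sum_{C\in\cZ_n(\omega)}\frac{f(x_C)}{|k_C|}\,\one_{D_C}.
\]
Then $\|P^nf-F_n\|_1\le\operatorname{Lip}(f)\,\sigma_n$, which tends to $0$ by Lemma~\ref{l:shrink}. Moreover, $|\nu_{F_n}|\le\|f\|_\infty\bar\Theta_n$, so $F_n\in\cX_{A\|f\|_\infty}$ by Lemma~\ref{l:theta}.

By Lemma~\ref{l:compact} the averages $\frac1n\sum_{t=1}^nP^tf$ therefore have a limit point $g\in\cX$. It is invariant, and $\|g-h\|_1\le\|f-h\|_1$ since $P$ is a contraction that fixes $h$. Lipschitz functions are dense, so $h$ lies in the closure of $\mathcal H$. This space has finite dimension, hence $h\in\mathcal H$. Proposition~\ref{p:X} and Lemma~\ref{l:S}(ii) complete the proof.
\end{proof}

\begin{nrem}
The series $L_x$ stops when the orbit meets a critical point, whereas (S) follows one-sided orbits through such points. This cannot be avoided. For the identity map the relevant series $L_0$ and $L_1$ are finite sums, but every integrable function is invariant.
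\end{nrem}

\section{The fundamental matrix of Kalle and Maggioni}\label{s:matrix}
In this section $\Omega$ is countable with probabilities $p_j$, and we assume (A1) and (A2). As in \cite{KM}, assign each $z_m$ to one of the adjacent intervals. This gives a partition $I_1,\dots,I_N$ of $[0,1]$, and we take $T_j$ to be affine on each $I_n$. Write $a_{m,j}$ and $b_{m,j}$ for the left and right limits of $T_j$ at $z_m$, and put
\[
S_n=\sum_j\frac{p_j}{k_{n,j}},\qquad E_n=\sum_j\frac{p_jd_{n,j}}{k_{n,j}}.
\]
The remaining conditions of \cite{KM} are that the numbers $E_n/(1-S_n)$ are not all equal (A3), that all maps send $\{0,1\}$ into itself (A4), and that no $S_n$ vanishes (A5).

Define an operator on finite signed measures on $[0,1]$ by $\tilde Q\delta_y=\sum_jp_jk_{n,j}^{-1}\delta_{T_jy}$ for $y\in I_n$. Its norm is less than $1$ by (A2). For $1\le m\le N-1$ let
\[
\alpha_m=\sum_j\Big(\frac{p_j}{k_{m,j}}\delta_{a_{m,j}}-\frac{p_j}{k_{m+1,j}}\delta_{b_{m,j}}\Big),\qquad\nu^m=\sum_{t\ge0}\tilde Q^t\alpha_m,\qquad h_m(x)=\nu^m((x,1]).
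\]
These $h_m$ are the functions of \cite[Theorem 4.1]{KM}. Let $\tilde M$ be the $N\times(N-1)$ matrix with entries
\[
\tilde M_{n,m}=\nu^m(I_n)+\one_{\{n=m\}}-\one_{\{n=m+1\}}.
\]
The quantity $\mathrm{KI}_n(y)$ of \cite{KM} equals $S_n\sum_t(\tilde Q^t\delta_y)(I_n)$. So their fundamental matrix is
\[
M=\operatorname{diag}(S_1,\dots,S_N)\,\tilde M .
\]

\begin{thm}\label{t:matrix}
Under (A1) and (A2), the map $\gamma\mapsto\sum_m\gamma_mh_m$ is an isomorphism from $\ker\tilde M$ onto the space of invariant functions in $L^1(\lambda)$, and this space is non-trivial. We have $\ker M=\ker\tilde M$ if at most one $S_n$ vanishes, and also if exactly two vanish and the corresponding $E_n$ differ.
\end{thm}

\begin{proof}
By Lemma~\ref{l:S}(i) and Theorem~\ref{t:main} an invariant density exists, and all invariant functions have bounded variation. For $f$ of bounded variation, extended by $0$ outside $[0,1]$, let $\tilde\nu_f$ be minus its distributional derivative. This is a measure on $[0,1]$ of total mass $0$. Put $\Gamma_m(f)=\tilde\nu_f(I_{m+1}\cup\dots\cup I_N)$, so that $\Gamma_0=\Gamma_N=0$. Minus the derivative of $f\one_{I_n}$ is
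\[
\tilde\nu_f|_{I_n}+\Gamma_n(f)\delta_{z_n}-\Gamma_{n-1}(f)\delta_{z_{n-1}}.
\]
Applying $P_b$ pushes this measure forward by $T_b$ and divides it by $k_b$. Summing over the branches gives
\begin{equation}\label{q:KM}
\tilde\nu_{Pf}=\tilde Q\tilde\nu_f+\sum_{m=1}^{N-1}\Gamma_m(f)\alpha_m .
\end{equation}

Given $\gamma\in\mathbb R^{N-1}$, let $\nu=\sum_m\gamma_m\nu^m$ and $h=\sum_m\gamma_mh_m$, and set $\gamma_0=\gamma_N=0$. The equation $\tilde M\gamma=0$ says that $\nu(I_n)=\gamma_{n-1}-\gamma_n$ for all $n$. Equivalently, $\nu=\tilde\nu_h$ and $\Gamma_m(h)=\gamma_m$ for all $m$. In that case $Ph=h$ by \eqref{q:KM}, and $h$ determines $\gamma$. Conversely, if $f$ is invariant and $\gamma_m=\Gamma_m(f)$, then \eqref{q:KM} gives $\tilde\nu_f=\sum_m\gamma_m\nu^m$. So $f=h$ and $\tilde M\gamma=0$.

For the last statement, integrate the functions $1$ and $y$ against $\nu^m-\tilde Q\nu^m=\alpha_m$. This yields
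\[
\sum_n(1-S_n)\nu^m(I_n)=S_m-S_{m+1},\qquad-\sum_nE_n\nu^m(I_n)=E_m-E_{m+1}.
\]
In other words $\sum_n(1-S_n)\tilde M_{n,m}=\sum_nE_n\tilde M_{n,m}=0$; compare the proof of \cite[Lemma 3.4]{KM}. If $M\gamma=0$, then $r=\tilde M\gamma$ is supported on the indices with $S_n=0$ and satisfies $\sum r_n=\sum E_nr_n=0$. In the stated cases this forces $r=0$.
\end{proof}

\begin{nrem}
The L\"uroth system of \cite[Section 7]{KM} with $p=\frac12$ has exactly two vanishing $S_n$, with $E_2=-\frac5{12}$ and $E_5=-\frac34$ before rescaling to $[0,1]$. This explains why $M$ still works there.

In general \cite[Theorem 4.1]{KM} is false without (A5). Let $T_0$ equal $3x$, $2x-\frac23$ and $3x-2$ on the three thirds of $[0,1]$, let $T_1=1-T_0$ and take $p_0=p_1=\frac12$. Both maps are expanding and (A1)--(A4) hold, with $E_1=-\frac16$ and $E_3=-\frac56$. All $S_n$ vanish, so $M=0$. We have $\alpha_1=\frac5{12}(\delta_1-\delta_0)$ and $\tilde Q\alpha_1=\frac13\alpha_1$. The null vector $(1,0)^\intercal$ thus gives the constant function $h_1=\frac58$. This is not invariant, since $P1=\frac76$ on the middle third.
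\end{nrem}

\section{Examples}\label{s:ex}
\subsection{Random $\beta$-transformations and random tent maps}
Let $\beta_1,\beta_2,\dots$ be independent copies of a positive random variable $\beta$. We consider the two systems
\[
\text{(a)}\quad T(x)=\beta x-\lceil\beta x\rceil+1,\qquad\qquad\text{(b)}\quad T(x)=\beta\min\{x,1-x\}.
\]
The first is the left-continuous version of $\beta x\bmod1$ on $(0,1]$. In the second we assume $\beta\le2$ and set $T'(\frac12)=\beta$.

\begin{thm}\label{t:beta}
Assume that $\E|\log\beta|<\infty$ and $\PP(\beta=1)<1$. In both cases an invariant density exists if and only if $\E\log\beta>0$. It is then unique, and it is a multiple of the absolutely $L^1$-convergent series
\[
\text{\emph{(a)}}\quad\sum_{t\ge0}\E\bigg[\frac{\one_{(0,T^t1)}}{\beta_1\cdots\beta_t}\bigg],\qquad\qquad
\text{\emph{(b)}}\quad\sum_{t\ge1}\E\bigg[\frac{\one_{(0,T^t(1/2))}}{(T^t)'(1/2)}\bigg].
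\]
In case \emph{(a)} the density is bounded if and only if $\E[1/\beta]<1$.
\end{thm}

For $\E[1/\beta]<1$ these formulas are those of \cite[Theorem 3.1]{Su2} and, for countably many maps, of \cite[Section 6.1]{KM}. Existence under logarithmic expansion goes back to \cite{Mo,Bu}, and the case $\beta\in\{\frac12,2\}$ of (a) to \cite{Pe}. What is new is the formula on the whole range.

\begin{proof}
In both cases $|T'|=\beta$ and $T(x)\le\min\{1,\beta x\}$. Hence $T^nx\le\min_{0\le u\le n}\beta_{u+1}\cdots\beta_n$, and this bound has the same law as $\min_{0\le u\le n}\beta_1\cdots\beta_u$. If $\E\log\beta\le0$, the latter tends to $0$ almost surely, so there is no invariant density.

Let $\E\log\beta>0$ and take $s=1$. Put $M_t=\max_{0\le u\le t}\log(\beta_1\cdots\beta_u)$. Along any orbit, one-sided or not, $T^tx/(\beta_1\cdots\beta_t)$ is non-increasing in $t$. So
\begin{equation}\label{q:min}
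\frac{T^tx}{\beta_1\cdots\beta_t}\le\min\{x,e^{-M_t}\}.
\end{equation}
A random walk with positive drift passes level $1$ in finite expected time. Thus $\E\,\#\{t:M_t<a\}\le c_0(1+a)$ for some $c_0$ and all $a>0$, and
\begin{equation}\label{q:W}
\sum_{t\ge0}\E\min\{x,e^{-M_t}\}=\int_0^x\E\,\#\{t:M_t<\log\tfrac1u\}\,du\le c_0x\big(2+\log\tfrac1x\big).
\end{equation}
The right-hand side increases on $(0,1]$, and $\bar v_e\le\min\{1,\beta\}$. So $W(v_e)/|k_e|$ is at most $2c_0/\beta$ if $\beta\ge1$, and at most $c_0(2+|\log\beta|)$ if $\beta<1$. The sum of $1/\bar c_e$ over the ends $c_e\ne0^+$ of one map is $5$ in case (b). In case (a) it is $1$ if $\beta<1$, and at most $1+2\beta(1+\log\beta)$ if $\beta\ge1$. The integral in (S) is therefore bounded by a multiple of $1+\E|\log\beta|$. By Theorem~\ref{t:main} an invariant density exists and every invariant function $h$ lies in $\cV$.

Let $R\delta_y=\E[\delta_{Ty}/T'(y)]$, with mass at $0$ dropped. A direct computation shows that $P\one_{(0,y)}$ has the measure $R\delta_y+q(y)\xi$, where
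\[
\text{(a)}\quad\xi=\delta_1,\quad q(y)=\E\frac{\lceil\beta y\rceil-1}{\beta},\qquad\qquad
\text{(b)}\quad\xi=R\delta_{1/2},\quad q(y)=2\cdot\one_{(1/2,1]}(y).
\]
In both cases $0\le q(y)\le4y$. Hence $\nu_h=R\nu_h+a\xi$ with $a=\int q\,d\nu_h$. By \eqref{q:min} and dominated convergence $\|R^t\nu_h\|\to0$. So $\nu_h=a\sum_tR^t\xi$, and the series converges absolutely by \eqref{q:W}. This proves the formulas and uniqueness. Finally, the function in (a) is non-increasing, with limit $\sum_t(\E[1/\beta])^t$ at $0$.
\end{proof}

\subsection{A density that is unbounded on every interval}\label{s:nowhere}
Consider
\[
T_0(x)=2x\bmod1,\qquad T_1(x)=\frac x2,\qquad T_2(x)=\frac{x+1}2,\qquad(p_0,p_1,p_2)=\Big(\frac35,\frac3{10},\frac1{10}\Big).
\]
These maps were studied with $p_1=p_2$ by Homburg and Kalle \cite{HK}. With our probabilities the Lyapunov exponent is $\frac15\log2>0$.

\begin{prop}\label{p:nowhere}
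Let $n_t(x)$ be the number of ones among the first $t$ binary digits of $x$. The unique invariant density of this system is
\[
h=\frac13\sum_{t\ge0}3^{-n_t}.
\]
It is essentially unbounded on every interval. In particular, it is not the sum of any series $\sum_ic_i\one_{(0,y_i)}$ that converges absolutely in $L^1(\lambda)$.
\end{prop}

\begin{proof}
Let $u_t=3^{-n_t}$. Then $\int u_t\,d\lambda=(2/3)^t$, so $\int h\,d\lambda=1$. The map $T_0$ deletes the first digit, while $T_1$ and $T_2$ insert one. This gives
\[
Pu_0=\tfrac35u_0+\tfrac35u_1,\qquad Pu_t=\tfrac25u_{t-1}+\tfrac35u_{t+1}\quad(t\ge1),
\]
and summing shows that $Ph=h$. If $g$ is another invariant density, then $(g-h)^+$ and $(h-g)^+$ are invariant. Their supports are disjoint and forward invariant under the doubling map, so one of them is null and $g=h$.

Let $x_0\in[0,1)$ be a dyadic rational with $n$ ones in its finite expansion. For all large $t$ we have $h\ge3^{-n-1}t$ almost everywhere on $(x_0,x_0+2^{-t})$. On the other hand, $\sum_ic_i\one_{(0,y_i)}$ is bounded by $\eta^{-1}\sum_i|c_i|y_i$ on $(\eta,1)$.
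\end{proof}

\section{Finite systems with a positive Lyapunov exponent}\label{s:tower}
Proposition~\ref{p:nowhere} shows that a formula for all positive exponents needs other building blocks. We use intervals whose two endpoints both lie on critical orbits. In this section $\Omega$ is finite with probabilities $p_j>0$, and we assume (A1) and nothing else. An invariant density $h$ is \emph{ergodic} if $\PP^{\mathbb N}\times h\lambda$ is ergodic for the skew product $(\omega,x)\mapsto((\omega_{n+1})_{n\ge1},T_{\omega_1}x)$. Its \emph{Lyapunov exponent} is
\[
\chi(h)=\sum_jp_j\int\log|T_j'|\,h\,d\lambda .
\]

Let $\cD_L$ be the finite set of images $D_C$ of cylinders of order at most $L$, for all $\omega$, and let $\cD=\bigcup_L\cD_L$. A \emph{path} of length $t\ge0$ from $D\in\cD$ is a sequence of branches $b_u=(i_u,j_u)$, $1\le u\le t$, for which the intervals
\[
D^0=D,\qquad D^u=T_{b_u}(D^{u-1}\cap I_{b_u})
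\]
are non-empty. Its \emph{weight} is $\prod_up_{j_u}/|k_{b_u}|$.

Fix $L\ge1$. For $D,D'\in\cD_L$ let $\Pi_{D',D}$ be the total weight of the paths from $D$ of length $t\ge1$ with $D^t=D'$ and $D^1,\dots,D^{t-1}\notin\cD_L$. Let $G_D$ be the sum of $\text{weight}\cdot\one_{D^t}$ over all paths from $D$ of length $t\ge0$ with $D^1,\dots,D^t\notin\cD_L$. For a vector $\gamma\ge0$ indexed by $\cD_L$, put $g_\gamma=\sum_D\gamma_DG_D$.

\begin{thm}\label{t:tower}
\emph{(i)} If $\gamma\ge0$ and $\Pi\gamma=\gamma$, then $Pg_\gamma=g_\gamma$ as functions with values in $[0,\infty]$.

\emph{(ii)} Let $h$ be an ergodic invariant density with $\chi(h)>0$. If $L>\log4/\chi(h)$, then $h=g_\gamma$ for some $\gamma\ge0$ with $\Pi\gamma=\gamma$.

\emph{(iii)} There are at most $N-1$ such densities. So for all large $L$ the finite matrix $\Pi$ produces all of them.
\end{thm}

\begin{proof}
Splitting off the last step of a path gives $\one_D+PG_D=G_D+\sum_{D'}\Pi_{D',D}\one_{D'}$. Multiplying by $\gamma_D$, summing, and cancelling the bounded function $\sum_D\gamma_D\one_D$ proves (i).

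For (ii), let $C_n(x)\in\cZ_n(\omega)$ be the cylinder containing $x$ and let $D_n=D_{C_n(x)}$. Under $\PP^{\mathbb N}\times\lambda$, given the branches used so far, $T^n_\omega x$ is uniformly distributed on $D_n$. Hence $(D_n)$ is a Markov chain on the countable set $\cD$, and a path from $D$ has probability $|D^t|/|D|$ times its weight.

We first show that the chain visits $\cD_L$ often. Put $H=\{h>0\}$ and choose $\chi'<\chi(h)$ and $\epsilon>0$ with $4N^{L\epsilon}<e^{\chi'L}$. By the Ergodic Theorem, for almost every $(\omega,x)$ with $x\in H$ we have $|C_n(x)|\le e^{-\chi'n}$ for all large $n$.

Fix $\omega$. The cylinders of order $(n+1)L$ inside a cylinder $C$ of order $nL$ correspond to those cylinders of order $L$ of the shifted sequence that meet $D_C$. There are at most $N^L$ of these. All but at most two are contained in $D_C$, and these give an image in $\cD_L$. Consequently there are at most $2^n\cdot2^n\cdot N^{L\epsilon n}$ cylinders of order $nL$ on which at most $\epsilon n$ of the intervals $D_L,D_{2L},\dots,D_{nL}$ lie in $\cD_L$. Those of length at most $e^{-\chi'nL}$ have total length at most $(4N^{L\epsilon}e^{-\chi'L})^n$. By the Borel--Cantelli Lemma, for almost every $(\omega,x)$ with $x\in H$ the chain visits $\cD_L$ with positive lower frequency.

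States that are not positive recurrent are almost surely visited with frequency zero. So there is a positive recurrent class $\mathcal R$ that meets $\cD_L$ and is entered on a set of positive measure of pairs $(\omega,x)$ with $x\in H$. Almost surely on this set, each state of $\mathcal R$ is visited infinitely often. If $\pi$ is the stationary distribution on $\mathcal R$, then
\[
g=\sum_{D\in\mathcal R}\pi(D)\frac{\one_D}{|D|}
\]
is an invariant density.

Invariance of $h$ implies $T_jH\subseteq H$ up to null sets for each $j$. By the Lebesgue Density Theorem, for almost every $(\omega,x)$ with $x\in H$,
\[
\frac{\lambda(H\cap D_n)}{|D_n|}\ge\frac{\lambda(H\cap C_n(x))}{|C_n(x)|}\longrightarrow1.
\]
So every $D\in\mathcal R$ is contained in $H$ up to a null set. Thus $g\lambda\ll h\lambda$, and ergodicity gives $g=h$.

The restriction of $\pi$ to $\cD_L$ is stationary for the chain of returns to $\cD_L$. Moreover, by the usual excursion formula, $\pi(D')$ is the sum over $D\in\cD_L$ of $\pi(D)$ times the expected number of visits to $D'$ from $D$ before the first return to $\cD_L$. For $\gamma_D=\pi(D)/|D|$ these two facts read $\Pi\gamma=\gamma$ and $g_\gamma=g$. This proves (ii).

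Finally, the cylinders $C_n(x)$ above shrink, so they are cut infinitely often. Some $D\in\mathcal R$ therefore contains one of the points $z_1,\dots,z_{N-1}$, and $h>0$ almost everywhere in a neighbourhood of that point. Distinct ergodic densities have disjoint supports, which gives (iii).
\end{proof}

\begin{nrem}
Theorem~\ref{t:tower} says nothing about densities with $\chi(h)\le0$. That range contains the absolutely continuous Bernoulli convolutions, for which even the question of existence is not settled in general.
\end{nrem}

\end{document}
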